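\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\usig}{\underline{\sigma}}

\title{A Direct Proof of the CLT for High-dimensional $m$-dependent Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Berry--Esseen bounds of Bong, Kuchibhotla and Rinaldo for sums of $m$-dependent random vectors over hyper-rectangles. Their two main theorems, one for three moments and one for four, both follow from a single bound with smaller logarithmic factors. That bound holds under three moments, requires only the covariance matrix of the whole sum to be non-degenerate, and extends to dependency graphs of bounded degree. The proof uses one Gaussian interpolation and no induction on the sample size. Its main step shows that anti-concentration of a locally dependent sum survives conditioning on a neighborhood of any summand.
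\end{abstract}

\section{Introduction}

Since the work of \citet{CCK13}, it has been known that a sum of $n$ independent random vectors in $\R^p$ can be close to Gaussian on hyper-rectangles even when $p$ is much larger than $n$. Let $X_1,\dots,X_n$ be centered, let $W=X_1+\dots+X_n$, and let $Y$ be a centered Gaussian vector with the same covariance as $W$. The quantity of interest is
\begin{equation}\label{eq:mu}
\mu\equiv\sup_{A\in\mathcal R_p}\bigl|\Pp(W\in A)-\Pp(Y\in A)\bigr|,
\end{equation}
where $\mathcal R_p$ is the class of products of closed intervals, bounded or not.

For $m$-dependent summands with $q\ge3$ moments and non-degenerate covariances, \citet{BKR} (henceforth BKR) proved that $\mu$ is at most of order $m^{(q-1)/(q-2)}/\sqrt n$, up to powers of $\log p$ and $\log n$. Their proof is long. It combines three rounds of Lindeberg swapping, Taylor expansions up to order six, an average over rotations of the indices, and a simultaneous induction on Berry--Esseen and anti-concentration bounds for partial sums.

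This paper gives a direct proof of the bound
\begin{equation}\label{eq:intro}
\mu\le\frac{C\log(en/m)\log^{3/2}(ep)}{\sigma_{\min}\sqrt n}
\left[m^2\frac{\bar L_3}{\usig^2}+\Bigl(m^{q-1}\frac{\bar\nu_q}{\usig^2}\Bigr)^{1/(q-2)}\right],\qquad q\ge3.
\end{equation}
Here $\sigma_{\min}^2$ and $\usig^2$ are lower bounds on the diagonal entries and the eigenvalues of $\mathrm{Var}[W]/n$, and $\bar L_3$ and $\bar\nu_q$ are average moments defined in Section~\ref{sec:setting}. We note three features.
\begin{itemize}
\item Inequality \eqref{eq:intro} implies both main theorems of BKR, with a constant that does not depend on $q$. The improvement that they obtain from a fourth moment already holds with three.
\item Nothing is assumed about the variances or conditional variances of partial sums.
\item The order of the indices plays no role in the proof, so we work with a dependency graph. BKR list this extension as a future direction.
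\end{itemize}

The difficulty caused by dependence is the following. A Taylor remainder at index $i$ is controlled by the probability that $W$ lies near the boundary of a rectangle, \emph{given} the summands near $i$. BKR bound this probability through the Gaussian approximation of a shorter sum, and that is why they need an induction. We bound it by the unconditional probability for $W$ itself (Lemma~\ref{lem:cond}). If the summands in a layer around the conditioned set are small, then they can be discarded, which decouples the inside from the outside. If they are not, we condition on them too and try again farther out, with a wider boundary strip. The resulting series converges geometrically. We are left with one inequality of the form $\mu\le\mu/2+\text{error}$.

Section~\ref{sec:results} states the results and derives those of BKR, and Section~\ref{sec:discussion} discusses their limits. Section~\ref{sec:proof} contains the proof, apart from two smoothing lemmas that are proved in the appendix. The only result we quote without proof, beyond textbook facts, is Nazarov's inequality.

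\subsection{Related work}

For independent summands with non-degenerate covariance, rates close to $n^{-1/2}$ were obtained by \citet{FK21} in the log-concave case, and then by \citet{Lopes22}, \citet{KR20} and \citet{CCK23}. For bounded summands, \citet{AL26} removed the last factor of $\log n$. Non-degeneracy has since been dropped, under tail or envelope conditions, by \citet{LM26}, \citet{CCKK26} and \citet{HC26}.

For dependent summands, the univariate theory goes back to \citet{Shergin} and \citet{CS04}; see \citet{Janisch} for a recent bound on dependency graphs, proved by induction. In high dimensions, \citet{ZC18}, \citet{CCW21} and \citet{FK21} obtained rates slower than $n^{-1/2}$. The preprint arXiv:2612.26982 reaches $n^{-1/2}$ under physical dependence and a stronger moment condition. We know of no earlier proof of the theorems of BKR other than theirs.

Most of our tools are borrowed. Interpolating and then absorbing a multiple of $\mu$ into the left side is the scheme of \citet{Gotze}, \citet{FK21} and \citet{CCK23}. The test functions are the mixed smoothing of \citet{CCK23}. The expansion over neighborhoods is the usual one in Stein's method \citep{BKR89}. The derivative estimate in Lemma~\ref{lem:deriv} is, up to constants, Lemma~3.1 of \citet{AL26}, and it is the source of our smaller logarithmic factors. Conditional concentration inequalities under local dependence appear in \citet{CS04}, and removing a buffer summand to obtain a recursion is the idea behind the anti-concentration lemma of BKR. Our contribution is to close that recursion on the full sum, at a scale adapted to each index. This makes both the induction and the averaging over rotations unnecessary.

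\section{Berry--Esseen bound for locally dependent random vectors with non-degenerate covariance}\label{sec:results}

\subsection{Setting and assumptions}\label{sec:setting}

We write $\|\cdot\|$ for the largest absolute entry of a vector or matrix, $X_I\equiv\sum_{i\in I}X_i$ for $I\subseteq[n]$, and $\ell\equiv\log(ep)$.

A graph on $[n]$ is a \emph{dependency graph} if the families $(X_i)_{i\in I}$ and $(X_j)_{j\in J}$ are independent whenever $I$ and $J$ are disjoint and no edge joins them. Let $B_r(i)$ be the set of indices within graph distance $r$ of $i$, and let $D\ge\max_i|B_1(i)|$. Then $|B_r(i)|\le D^r$.

The sequence is \emph{$m$-ring dependent} if joining $i\ne j$ whenever $\min\{|i-j|,n-|i-j|\}\le m$ gives a dependency graph. Ordinary $m$-dependence is a special case. BKR write their definition for pairs of vectors, but their proofs use independence of families, as here. Pairwise independence alone does not yield a central limit theorem \citep{Janson}.

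Let $\Sigma\equiv\mathrm{Var}[W]$, and set
\[
\sigma^2\equiv\min_{k\in[p]}\Sigma_{kk},\qquad s^2\equiv\lambda_{\min}(\Sigma).
\]
For $q\ge3$, define the moments
\[
L_{3,i}\equiv\max_{k\in[p]}\E|X_{i,k}|^3,\qquad
L_3\equiv\sum_{i=1}^nL_{3,i},\qquad
\nu_q\equiv\sum_{i=1}^n\E\|X_i\|^q,
\]
and their averages $\bar L_3\equiv L_3/n$ and $\bar\nu_q\equiv\nu_q/n$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $X_1,\dots,X_n$ be centered random vectors in $\R^p$ with a dependency graph as above. Suppose that $s>0$ and that $\nu_q<\infty$ for some $q\ge3$. Then
\[
\mu\le\frac{C\log(en)\log^{3/2}(ep)}{\sigma}\,\Lambda,\qquad
\text{where}\quad
\Lambda\equiv\frac{L_3}{s^2}+\Bigl(\frac{\nu_q}{s^2}\Bigr)^{1/(q-2)}
\]
and $C$ depends only on $D$.
\end{theorem}

The usual blocking argument gives the dependence on $m$.

\begin{corollary}\label{cor:m}
Let $X_1,\dots,X_n$ be centered and $m$-ring dependent, with $1\le m\le n$. Suppose that, for some $\sigma_{\min},\usig>0$,
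\begin{equation}\label{eq:assump}
\min_{k\in[p]}\Sigma_{kk}\ge n\sigma_{\min}^2\qquad\text{and}\qquad\lambda_{\min}(\Sigma)\ge n\usig^2 .
\end{equation}
Then \eqref{eq:intro} holds for every $q\ge3$, with a universal constant $C$.
\end{corollary}

\begin{proof}
Split $[n]$ into $\lfloor n/m\rfloor$ consecutive blocks with lengths between $m$ and $2m$. The block sums add up to $W$ and have a dependency graph with $D=3$, in which cyclically adjacent blocks are joined. By H\"older's inequality, passing to block sums multiplies $L_3$ by at most $(2m)^2$ and $\nu_q$ by at most $(2m)^{q-1}$. Apply Theorem~\ref{thm:main} and note that $2^{(q-1)/(q-2)}\le4$.
\end{proof}

\subsection{Comparisons with the existing literature}

For $m=1$, Theorems 2.1 and 2.2 of BKR state that
\begin{align}
\mu&\le\frac{C\log(en)}{\sigma_{\min}}\sqrt{\frac{\log(pn)}{n}}
\left[\frac{\bar L_3}{\usig^2}\,\ell^2+\Bigl(\frac{\bar\nu_q}{\usig^2}\Bigr)^{1/(q-2)}\ell^{\max\{2/(q-2),1\}}\right],&&q\ge3,\label{eq:BKR3}\\
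\mu&\le\frac{C\log(en)}{\sigma_{\min}}\sqrt{\frac{\log(pn)}{n}}
\left[\frac{\bar L_3}{\usig^2}\,\ell^{3/2}+\frac{\bar L_4^{1/2}}{\usig}\,\ell+\Bigl(\frac{\bar\nu_q}{\usig^2}\Bigr)^{1/(q-2)}\ell\right],&&q\ge4,\label{eq:BKR4}
\end{align}
where $\bar L_4$ is the fourth-moment analogue of $\bar L_3$. Their moments also include those of the matching Gaussian summands, so they are at least as large as ours.

Their assumptions (MIN-VAR) and (MIN-EV) concern all partial sums, and the case of the full sum with no conditioning is \eqref{eq:assump}. Their third assumption, (VAR-EV), is not needed here. If $pn\ge2$, then $\ell\le3\log(pn)$, so Corollary~\ref{cor:m} gives
\[
\mu\le\frac{C\log(en)}{\sigma_{\min}}\sqrt{\frac{\log(pn)}{n}}
\left[\frac{\bar L_3}{\usig^2}\,\ell+\Bigl(\frac{\bar\nu_q}{\usig^2}\Bigr)^{1/(q-2)}\ell\right],\qquad q\ge3.
\]
This implies \eqref{eq:BKR3} and \eqref{eq:BKR4} term by term. (The case $p=n=1$ has to be excluded from those statements, since their right sides then vanish.)

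\begin{remark}
BKR deduce their Corollary 2.5, for $m>1$, by applying \eqref{eq:BKR3} and \eqref{eq:BKR4} to block sums. The resulting bounds follow from \eqref{eq:intro} in the same way when $pn/m\ge2$. The first display of that corollary prints the exponent $2/(q-2)$ where \eqref{eq:BKR3} has $\max\{2/(q-2),1\}$. The two agree for $q\le4$. For $q>4$ we recover the exponent that their deduction gives, and we make no claim about the smaller printed one.
\end{remark}

For uniformly bounded summands, with $m$, $\sigma_{\min}$ and $\usig$ fixed, \eqref{eq:intro} is of order $\log(en)\log^{3/2}(ep)/\sqrt n$. This is the rate of \citet{CCK23} for independent summands. By their Proposition 2.1, it cannot be improved in general by more than the factor $\log(en)$.

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} leaves two questions open. First, we have not optimized the dependence on $D$. Blocking recovers the rate of BKR in $m$ for sequences, but general graphs need another argument. Second, the factor $\log(en)$ comes from integrating $1/t$ along the interpolation. \citet{AL26} avoid it by deleting independent summands at random. Such deletions rescale variances and cross-covariances by different factors, so their path does not carry over directly to dependent data.

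\section{Proof techniques}\label{sec:proof}

This section proves Theorem~\ref{thm:main}. Constants $C$ depend only on $D$ and may change from line to line. The vector $\zeta$ is standard Gaussian in $\R^p$, and $\zeta$, $Y$ and $(X_i)_{i\in[n]}$ are independent.

\subsection{Smoothing}

Let $\M$ be the family of functions
\[
M(x)=\max_{k\in[p]}\bigl(|x_k-z_k|-h_k\bigr),\qquad z,h\in\R^p .
\]
Each is $1$-Lipschitz for $\|\cdot\|$. The family is closed under translating the argument and under adding constants. The sets $\{M\le0\}$ are the compact rectangles and the empty set, so by monotone limits
\[
\mu=\sup_{M\in\M}|\Delta(M)|,\qquad\text{where}\quad \Delta(M)\equiv\Pp(M(W)\le0)-\Pp(M(Y)\le0).
\]

Nazarov's inequality \citep{Nazarov,CCK17} says that a centered Gaussian vector $Z$ in $\R^N$ with all variances at least $\sigma^2$ satisfies
\[
\Pp(Z_k\le y_k+\tau\ \forall k)-\Pp(Z_k\le y_k\ \forall k)\le\tau\bigl(\sqrt{2\log N}+2\bigr)/\sigma
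\]
for all $y\in\R^N$ and $\tau>0$. Applying it to $(Y,-Y)$ gives
\begin{equation}\label{eq:nazarov}
\Pp\bigl(u\le M(Y)\le u+\tau\bigr)\le\beta\tau,\qquad\beta\equiv4\sqrt\ell/\sigma,
\end{equation}
for all $M\in\M$, $u\in\R$ and $\tau>0$.

Fix a width $w>0$, to be chosen at the end, and put
\[
\delta\equiv\frac{w}{2\sqrt\ell},\qquad F_M(x)\equiv\frac1w\int_0^w\one\{M(x)\le u\}\,du .
\]
The first lemma is a standard smoothing inequality \citep[cf.][Section 11]{BR}.

\begin{lemma}\label{lem:smooth}
We have $\mu\le6\beta w+2\sup_{M\in\M}\bigl|\E F_M(W+\delta\zeta)-\E F_M(Y+\delta\zeta)\bigr|$.
\end{lemma}

The second bounds the derivatives of a smoothed indicator by the probability of a thin boundary strip. Given $\eps>0$, write
\[
\Omega_dg(x)\equiv\sum_{k_1,\dots,k_d=1}^p\ \sup_{\|y\|\le\eps}\bigl|\partial_{k_1\cdots k_d}\,g(x+y)\bigr| .
\]

\begin{lemma}[\citealp{AL26}]\label{lem:deriv}
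Let $G$ be a centered Gaussian vector with $\mathrm{Var}[G]\succeq\ell\eps^2I_p$, let $M\in\M$, and let $g(x)=\Pp(M(x+G)\le0)$. Then, for $d\in\{2,3\}$ and $x\in\R^p$,
\[
\Omega_dg(x)\le C\eps^{-d}\,\Pp\bigl(|M(x+G)|\le6\eps\bigr).
\]
\end{lemma}

\subsection{From $\mu$ to conditional anti-concentration}

Fix $t\in(0,1)$ and set
\[
c\equiv\sqrt{1-t},\qquad G\equiv\sqrt t\,Y+\delta\zeta,\qquad V\equiv cW+G .
\]
Conditionally on $G$, the event $\{|M(V)|\le\tau\}$ says that $W$ lies in a difference of two nested rectangles. Replacing $W$ by an independent copy of $Y$ therefore changes its probability by at most $2\mu$. It also turns $V$ into a vector with the law of $Y+\delta\zeta$. So \eqref{eq:nazarov} gives
\begin{equation}\label{eq:strip}
\Pp\bigl(|M(V)|\le\tau\bigr)\le2\mu+2\beta\tau\qquad\text{for all }M\in\M,\ \tau>0.
\end{equation}

We next show that \eqref{eq:strip} persists after conditioning on the summands near an index $i$, once $\tau$ exceeds a local scale $b_i$. With $\lambda\equiv2D^2$, define
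\[
a_r(i)\equiv\sum_{j\in B_r(i)}\bigl(\E\|X_j\|^2\bigr)^{1/2},\qquad
b_i\equiv4\lambda\sum_{r\ge0}\lambda^{-r}a_{2r+5}(i),\qquad
R_i\equiv b_i+\sum_{j\in B_3(i)}\|X_j\| .
\]
For any $x_j\ge0$, H\"older's inequality gives $\sum_i(\sum_{j\in B_r(i)}x_j)^q\le D^{rq}\sum_jx_j^q$. Hence, by Minkowski's inequality,
\begin{equation}\label{eq:R}
\Bigl(\sum_i\E R_i^q\Bigr)^{1/q}\le\Bigl(4\lambda\sum_{r\ge0}\lambda^{-r}D^{2r+5}+D^3\Bigr)\nu_q^{1/q}\le C_0\,\nu_q^{1/q},\qquad C_0\equiv17D^7 .
\end{equation}
When $i$ is fixed we write $B_r$ and $a_r$ for $B_r(i)$ and $a_r(i)$, and we let $\F_r$ be the $\sigma$-field generated by $(X_j)_{j\in B_r}$. The summands outside $B_{r+1}$ are jointly independent of $\F_r$.

\begin{lemma}\label{lem:cond}
For every $i\in[n]$, $M\in\M$, $\tau>0$ and $\F_3$-measurable random vector $U$,
\[
\Pp\bigl(|M(V+U)|\le\tau\bigm|\F_3\bigr)\le4\mu+12\beta(\tau+b_i)\qquad\text{almost surely.}
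\]
\end{lemma}

\begin{proof}
Let $\kappa_r(\tau)\in[0,1]$ be the least constant that almost surely bounds $\Pp(|M(V+U)|\le\tau\mid\F_r)$ for every $M\in\M$ and every $\F_r$-measurable $U$. It is nondecreasing in $\tau$. For such a $U$, write
\[
V+U=\underbrace{V-cX_{B_{r+2}}}_{V'}+\underbrace{cX_{B_{r+2}\setminus B_{r+1}}}_{T}+\underbrace{cX_{B_{r+1}}+U}_{U'} .
\]
Here $U'$ is $\F_{r+1}$-measurable, $V'$ is independent of $\F_{r+1}$, and $T$ is independent of $\F_r$.

On $\{\|T\|\le\tau\}$, the event $|M(V+U)|\le\tau$ implies $|M(V'+U')|\le2\tau$. We bound the probability of the latter by conditioning on $\F_{r+1}$. The event $\{\|T\|>\tau\}$ belongs to $\F_{r+2}$, and by Markov's inequality its probability given $\F_r$ is at most $a_{r+2}/\tau$. On this event we condition on $\F_{r+2}$. Together, the two cases give
\[
\kappa_r(\tau)\le\sup_{M\in\M}\Pp\bigl(|M(V')|\le2\tau\bigr)+\frac{a_{r+2}}{\tau}\,\kappa_{r+2}(\tau).
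\]
To return from $V'$ to $V$, split in the same way according to whether $\|cX_{B_{r+2}}\|\le\tau$:
\[
\Pp\bigl(|M(V')|\le2\tau\bigr)\le\Pp\bigl(|M(V)|\le3\tau\bigr)+\frac{a_{r+2}}{\tau}\,\kappa_{r+2}(2\tau).
\]
Combining these with \eqref{eq:strip}, we get for all $r\ge0$ and $\tau>0$
\begin{equation}\label{eq:rec}
\kappa_r(\tau)\le2\mu+6\beta\tau+\frac{2a_{r+2}}{\tau}\,\kappa_{r+2}(2\tau).
\end{equation}

Suppose that $\tau\ge b_i$, and put $u_r=\kappa_{2r+3}(\lambda^r\tau)$. Since $\lambda^r\tau\ge4\lambda a_{2r+5}$ and $\lambda\ge2$, inequality \eqref{eq:rec} gives $u_r\le2\mu+6\beta\lambda^r\tau+u_{r+1}/(2\lambda)$. As $u_r\le1$ for all $r$, it follows that
\[
\kappa_3(\tau)=u_0\le\sum_{r\ge0}(2\lambda)^{-r}\bigl(2\mu+6\beta\lambda^r\tau\bigr)\le4\mu+12\beta\tau .
\]
For general $\tau>0$, use $\kappa_3(\tau)\le\kappa_3(\tau+b_i)$.
\end{proof}

We use Lemma~\ref{lem:cond} through one consequence. Fix $M\in\M$ and set
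\[
f(x)\equiv\E F_M(x+G),\qquad\eps^2\equiv\frac{ts^2+\delta^2}{\ell},\qquad\gamma\equiv\frac\mu w+\beta .
\]
Apply Lemma~\ref{lem:deriv} to $M-u$ and average over $u\in[0,w]$. A given number lies within $6\eps$ of $u$ for at most a fraction $\min\{1,12\eps/w\}\le13\eps/(w+\eps)$ of these $u$. Therefore
\[
\Omega_df(x)\le C\eps^{-d}\,\frac{\eps}{w+\eps}\,\Pp\bigl(|M(x+G)|\le w+6\eps\bigr).
\]
By Lemma~\ref{lem:cond}, for $d\in\{2,3\}$ and every $\F_3$-measurable $U$,
\begin{equation}\label{eq:key}
\E\bigl[\Omega_df(cW+U)\bigm|\F_3\bigr]
\le C\eps^{-d}\,\frac{\eps}{w+\eps}\bigl(\mu+\beta(w+\eps+b_i)\bigr)
\le C\gamma\,\eps^{-d}(\eps+b_i).
\end{equation}

\subsection{From anti-concentration to $\mu$}

\noindent\textbf{Interpolation.}
For $t\in[0,1]$, let $\Psi(t)\equiv\E F_M(\sqrt{1-t}\,W+\sqrt t\,Y+\delta\zeta)$. The difference in Lemma~\ref{lem:smooth} is $\Psi(0)-\Psi(1)$. The function $x\mapsto\E F_M(x+\delta\zeta)$ has bounded derivatives of all orders, so $\Psi$ is continuous on $[0,1]$ and differentiable on $(0,1)$. With $H(x)\equiv(\nabla^2f)(cx)$, Gaussian integration by parts gives
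\[
2\Psi'(t)=\E\langle\Sigma,H(W)\rangle-c^{-1}\E\langle W,\nabla f(cW)\rangle .
\]

Let $P_i\equiv X_iX_{B_1(i)}^\top$, so that $\Sigma=\sum_i\E P_i$. For fixed $i$, write $W_r\equiv W-X_{B_r}$. Since $X_i$ is centered and independent of $W_1$,
\[
c^{-1}\E\langle X_i,\nabla f(cW)\rangle
=c^{-1}\E\langle X_i,\nabla f(cW)-\nabla f(cW_1)\rangle
=\int_0^1\E\langle P_i,H(W-\theta X_{B_1})\rangle\,d\theta .
\]
Since $P_i$ is independent of $W_2$, we also have $\E\langle P_i,H(W_2)\rangle=\E\langle\E P_i,H(W_2)\rangle$. Subtracting this quantity from both terms, we obtain
\begin{equation}\label{eq:stein}
2\Psi'(t)=\sum_{i=1}^n\Bigl[J_i\bigl(\E P_i,X_{B_2}\bigr)-\int_0^1J_i\bigl(P_i,X_{B_2}-\theta X_{B_1}\bigr)\,d\theta\Bigr],
\end{equation}
where $J_i(P,U)\equiv\E\langle P,H(W_2+U)-H(W_2)\rangle$.

\medskip
\noindent\textbf{Bounding the remainder.}
Each pair $(P,U)$ in \eqref{eq:stein} is $\F_2$-measurable and has the following three properties.
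\begin{enumerate}
\item[(a)] $\|P\|\le R_i^2$. This is clear for $P_i$, and $\|\E P_i\|\le a_1^2\le b_i^2$.
\item[(b)] $\|W_2+uU-W_3\|\le R_i$ for $u\in[0,1]$, because this vector is a combination of $(X_j)_{j\in B_3}$ with coefficients in $[0,1]$.
\item[(c)] $\E|P_{k_1k_2}U_{k_3}|\le\bigl(\sum_{j\in B_2}L_{3,j}^{1/3}\bigr)^3\le D^4\sum_{j\in B_2}L_{3,j}$ for all $k_1,k_2,k_3$, by the H\"older and Minkowski inequalities.
\end{enumerate}
We split the expectation $J_i(P,U)$ according to whether $R_i\le\eps$.

The event $\{R_i\le\eps\}$ is empty unless $b_i\le\eps$, so assume this when bounding its contribution. On this event, the mean value theorem and (b) give
\[
|\langle P,H(W_2+U)-H(W_2)\rangle|\le\sum_{k_1,k_2,k_3}|P_{k_1k_2}U_{k_3}|\,\sup_{\|y\|\le\eps}|\partial_{k_1k_2k_3}f(cW_3+y)| .
\]
Take expectations of the right side over the whole space, where $W_3$ is independent of $(P,U)$. By (c) and \eqref{eq:key}, the contribution is at most
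\[
D^4\sum_{j\in B_2}L_{3,j}\cdot\E\,\Omega_3f(cW_3)\le C\gamma\,\eps^{-2}\sum_{j\in B_2}L_{3,j}.
\]

On $\{R_i>\eps\}$ we bound the two Hessians separately. The variable $R_i$ is $\F_3$-measurable, so by (a) and \eqref{eq:key} the contribution is at most
\begin{align*}
\E\Bigl[R_i^2\one\{R_i>\eps\}\bigl(\Omega_2f(cW_2+cU)+\Omega_2f(cW_2)\bigr)\Bigr]
&\le C\gamma\,\eps^{-2}(\eps+b_i)\,\E\bigl[R_i^2\one\{R_i>\eps\}\bigr]\\
&\le C\gamma\,\eps^{-2}\,\E\bigl[R_i^3\one\{R_i>\eps\}\bigr].
\end{align*}
The last step uses $\eps+b_i\le2R_i$ on this event.

Now sum over $i$, using \eqref{eq:R} and $\eps\ge\delta/\sqrt\ell=w/(2\ell)$. This gives
\begin{equation}\label{eq:psi}
|\Psi'(t)|\le\frac{C\gamma\ell}{ts^2+\delta^2}\Bigl[L_3+C_0^q\,(2\ell/w)^{q-3}\,\nu_q\Bigr].
\end{equation}

\subsection{Choosing the width}

Suppose that $w\ge2C_0\ell\Lambda$. By the definition of $\Lambda$, we have $L_3\le s^2\Lambda$ and $\nu_q\le s^2\Lambda^{q-2}$. The bracket in \eqref{eq:psi} is therefore at most $(1+C_0^3)s^2\Lambda$, for every $q\ge3$. Integrating over $t$,
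\[
|\Psi(1)-\Psi(0)|\le C\gamma\ell\Lambda\log\bigl(1+s^2/\delta^2\bigr).
\]
Moreover $\delta\ge\Lambda\ge L_3/s^2$, and
\[
s^2\le\Sigma_{11}\le D\sum_i\E X_{i,1}^2\le Dn^{1/3}L_3^{2/3}.
\]
Hence $s^2/\delta^2\le s^6/L_3^2\le D^3n$. These bounds are uniform in $M$, so Lemma~\ref{lem:smooth} yields
\[
\mu\le6\beta w+C_1\Bigl(\frac\mu w+\beta\Bigr)\ell\Lambda\log(en),
\]
where $C_1$ depends only on $D$. Take $w=2\max\{C_0,C_1\}\,\ell\Lambda\log(en)$. Then $\mu\le6\beta w+\frac12(\mu+\beta w)$, so $\mu\le13\beta w$. Since $\beta=4\sqrt\ell/\sigma$, this proves Theorem~\ref{thm:main}. \qed

\appendix
\section{Proofs of Lemmas}

Both proofs use the tail bound $\Pp(|\zeta_k|>2\sqrt\ell)\le e^{-2\ell}\le1/(4p)$.

\subsection{Proof of Lemma~\ref{lem:smooth}}

Let $\mu^*$ be the supremum in the statement, and let $\theta$ be uniform on $[0,1]$ and independent of $\zeta$. Fix $M\in\M$ and consider the random element
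\[
M'\equiv M(\cdot+\delta\zeta)-w\theta-w
\]
of $\M$. Then $\E\Delta(M')=\E F_{M-w}(W+\delta\zeta)-\E F_{M-w}(Y+\delta\zeta)$, so $|\E\Delta(M')|\le\mu^*$. Likewise $|\E\Delta(M'+3w)|\le\mu^*$.

With probability at least $3/4$ we have $\delta\|\zeta\|\le w$, and hence $M-3w\le M'\le M$. On this event, \eqref{eq:nazarov} gives
\[
\Delta(M')\ge\Delta(M)-3\beta w\qquad\text{and}\qquad\Delta(M'+3w)\le\Delta(M)+3\beta w .
\]
Off this event we use $|\Delta|\le\mu$. Take expectations in the first inequality if $\Delta(M)\ge0$, and in the second otherwise. In both cases,
\[
\mu^*\ge\tfrac34|\Delta(M)|-3\beta w-\tfrac14\mu .
\]
Taking the supremum over $M$ finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:deriv}}

The product expansion and the case distinction below are those of \citet{AL26}; we give a condensed version.

Write $G$ as $\sqrt\ell\,\eps\zeta$ plus an independent Gaussian vector, and condition on the latter. After translating and rescaling, we may assume that $G=\zeta$, $x=0$ and $\eps=\ell^{-1/2}\le1$. We may also assume that all $h_k\ge0$, since otherwise $g=0$. Then
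\[
g(y)=\prod_kg_k(y_k),\qquad g_k(u)=\Phi(z_k+h_k-u)-\Phi(z_k-h_k-u),
\]
where $\Phi$ is the standard normal distribution function. Let $\varphi=\Phi'$.

The variables $M_k\equiv|\zeta_k-z_k|-h_k$ are independent and have maximum $M(\zeta)$. Also, $|M_k|$ is the distance from $\zeta_k$ to the nearer of the two endpoints $z_k\pm h_k$. Put
\[
v_k\equiv\Pp(M_k\le2\eps),\qquad\rho_k\equiv\Pp(|M_k|\le2\eps)/v_k\in[0,1],\qquad v\equiv\prod_kv_k,\qquad\rho\equiv\sum_k\rho_k .
\]
We show that $v(\rho+\rho^3)$ lies between the two sides of the claimed inequality, up to constants and the factor $\eps^{-d}$.

\medskip
\noindent\textbf{The derivatives.}
For $u\in\R$ and $j\in\{1,2,3\}$,
\[
\Pp(|\zeta_1-u|\le\eps)=\varphi(u)\int_{-\eps}^{\eps}e^{-y^2/2}\cosh(uy)\,dy
\ge\tfrac15\,\eps(1+\eps^2u^2)\varphi(u)\ge\tfrac15\,\eps^j|\varphi^{(j-1)}(u)| .
\]
Hence, for $|u|\le\eps$, we have $\eps^j|g_k^{(j)}(u)|\le10\rho_kv_k$, and clearly $g_k(u)\le v_k$. In a derivative of the product $g$, each distinct differentiated coordinate $k$ thus contributes a factor $10\rho_kv_k$, and every other coordinate a factor $v_k$. Summing over the indices gives
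\begin{equation}\label{eq:upper}
\eps^d\,\Omega_dg(0)\le Cv(\rho+\rho^3).
\end{equation}

\medskip
\noindent\textbf{The boundary strip.}
We claim that, with $c_0\equiv e^{-32}/2$,
\begin{equation}\label{eq:outer}
\Pp(2\eps<M_k\le6\eps)\ge c_0\,(\rho_k-1/p)_+\,v_k .
\end{equation}
By symmetry assume $z_k\ge0$. Then $u=z_k-h_k$ is the endpoint nearer to the origin, so $\rho_kv_k\le2\Pp(|\zeta_k-u|\le2\eps)$.

If $u\ge-4/\eps$, then $\varphi(y-4\eps)/\varphi(y)=e^{4\eps y-8\eps^2}\ge e^{-32}$ for all $y\ge u-2\eps$. Therefore $\Pp(u-6\eps\le\zeta_k<u-2\eps)\ge c_0\rho_kv_k$, which gives \eqref{eq:outer}.

If $u<-4/\eps=-4\sqrt\ell$, then both endpoints are farther than $4\sqrt\ell$ from the origin, on opposite sides of it. Therefore
\[
1-\rho_k\ge\Pp(M_k<-2\eps)\ge\Pp(|\zeta_k|\le2\sqrt\ell)\ge1-1/p,
\]
and the right side of \eqref{eq:outer} is zero. This proves the claim.

By independence, \eqref{eq:outer}, and the inequality $1+y\ge e^{y/2}$ on $[0,1]$,
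\begin{align*}
\Pp(|M(\zeta)|\le6\eps)&\ge\prod_k\Pp(M_k\le6\eps)-\prod_k\Pp(M_k<-2\eps)\\
&\ge v\Bigl[\prod_k\bigl(1+c_0(\rho_k-1/p)_+\bigr)-\prod_k(1-\rho_k)\Bigr]
\ge v\bigl[e^{c_0(\rho-1)_+/2}-e^{-\rho}\bigr].
\end{align*}
As a function of $\rho$, the last bracket is continuous and positive on $(0,\infty)$, asymptotic to $\rho$ at zero, and exponentially large at infinity. It is therefore at least $(\rho+\rho^3)/C$. Together with \eqref{eq:upper}, this proves the lemma. \qed

\end{document}
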